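\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algorithmic}
\floatname{algorithm}{Procedure}

\newtheorem{theorem}{Theorem}
\newtheorem{informal}{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Rev}{\mathrm{REV}}

\title{On the Efficiency of Weakly Group-Strategyproof\\ Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single-minded bidder wants one bundle out of $m$ items, and both the bundle and its value are private. The greedy auction of Lehmann, O'Callaghan and Shoham is truthful for such bidders and approximates the optimal welfare within $\sqrt m$, which is essentially the limit for polynomial-time algorithms. However, two bidders can both profit by lying together. Polynomial-time deterministic auctions that exclude this, that is, weakly group-strategyproof ones, were known with ratio $O(\sqrt{m\log m})$, and that guarantee required the bundles to be public.

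We show that neither concession is needed. We give a deterministic polynomial-time auction that is weakly group-strategyproof with private bundles and private values, and has welfare ratio at most $4\lceil\sqrt m\rceil+1$. Moreover, either its revenue is an $\Omega(1/\sqrt m)$-fraction of the optimal welfare, or its welfare is at least half the optimum. For public bundles, we obtain the ratio $O(\sqrt m)$ with a deterministic clock auction. The exponent $1/2$ in both results is best possible unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

Two old objections to the VCG mechanism in combinatorial auctions are that its outcome is hard to compute and that it invites collusion \cite{AM06}. Both arise already for single-minded bidders. Lehmann, O'Callaghan and Shoham \cite{LOS02} answered the first with a greedy auction in which no bidder gains by misreporting her bundle or her value. Its \emph{welfare ratio}, the largest possible quotient of the optimal welfare by the welfare obtained, is $\sqrt m$, where $m$ is the number of items. The second objection applies to this auction just as it does to VCG.

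A mechanism is \emph{weakly group-strategyproof} if no coalition has a joint misreport that strictly benefits all its members. Milgrom and Segal \cite{MS20} proved that deferred-acceptance clock auctions have this property. D\"utting, Gkatzelis and Roughgarden \cite{DGR17} then studied how much welfare must be given up for it. For single-minded bidders, they designed a polynomial-time clock auction with ratio $O(\sqrt{m\log m})$.

This leaves two gaps with respect to the greedy auction. The smaller is the factor $\sqrt{\log m}$. The larger is that a deferred-acceptance auction must know the bundles in advance. Indeed, Ron \cite{Ron24} proved that with private bundles no deterministic obviously strategyproof auction improves on the ratio $\min\{m,n\}$, where $n$ is the number of bidders. That ratio is attained by selling everything as a single lot. To our knowledge, no ratio $m^{1-\Omega(1)}$ was known for deterministic weakly group-strategyproof auctions with private bundles. Our main result closes both gaps.

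\begin{informal}
For single-minded bidders with private bundles and private values, there is a deterministic, polynomial-time, weakly group-strategyproof auction with welfare ratio $O(\sqrt m)$.
\end{informal}

We call it the \emph{two-price auction}, because a bidder can either pay a full price for a guaranteed bundle or pay per item for one that is subject to availability. Its analysis bounds the value of the losers by the payments of the winners, and so gives a sharper statement.

\begin{informal}
In the two-price auction, the revenue is an $\Omega(1/\sqrt m)$-fraction of the optimal welfare whenever the welfare is less than half the optimum.
\end{informal}

The two-price auction uses sealed bids. When the bundles are public, the same guarantee can be had in the clock format.

\begin{informal}
For single-minded bidders with public bundles, there is a deterministic polynomial-time clock auction with welfare ratio $O(\sqrt m)$.
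\end{informal}

Section~\ref{sec:overview} reviews greedy and clock auctions and the related work. Section~\ref{sec:auction} defines the two-price auction. The welfare guarantees are in Section~\ref{sec:welfare}, first for public and then for private bundles, and the incentive guarantee is in Section~\ref{sec:wgsp}. Section~\ref{sec:lower} discusses lower bounds. In Section~\ref{sec:examples} we show by example that natural simplifications of the auction fail.

\section{An Overview of Greedy and Clock Auctions}\label{sec:overview}

The greedy auction sorts the bids $(S_i,v_i)$ by $v_i/\sqrt{|S_i|}$ and accepts each one whose bundle is still available. A winner pays her critical value, the infimum of the bids with which she would have won. A clock auction works by rejection. Each bidder faces a personal price that never falls, and she leaves for good when she declines it. The auction ends at a time when the remaining bidders can all be served.

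\subsection{Collusion}

Suppose one bidder values a pair of items at $\sqrt2$, and two others each value a different one of these items at $1/2$. The greedy auction serves the first bidder. If the other two both bid $2$, they both win. They also pay nothing, since either bid alone would displace the first bidder. A clock auction prevents this: a bidder can demonstrate a high value only by accepting a high price.

Private bundles allow a second kind of lie. By asking for extra items, a bidder may block a rival of one of her partners. She may also distort any statistic of the bids from which prices are computed.

\subsection{Social Welfare}

It is standard that a uniform price of $\theta/\sqrt m$ per item loses only $O(\sqrt m)$ times the sum of $\theta$ and the revenue, provided that no loser has value above $\theta$. The difficulty is to find such a scale $\theta$ deterministically, out of reach of the winners, and to make sure that welfare at least $\theta$ is collected.

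We read the bids from the highest down and let $\theta$ be the first one that asks for a large bundle or overlaps an earlier bundle. A coalition whose members all win small bundles cannot lower this number. It can raise it, but then one of its members pays the new value of $\theta$ in full.

\subsection{Related Work}

The closest work is \cite{DGR17}, which also gives a clock auction with ratio $O(d)$ for public bundles of size at most $d$. Christodoulou, Gkatzelis and Schoepflin \cite{CGS22} gave a deterministic clock auction with ratio $O(\log n)$ for every public downward-closed constraint. It calls an exact optimizer, and with an $\alpha$-approximation algorithm its guarantee becomes $O(\alpha\log n)$. Afshinmehr et al.\ \cite{AAA26} recently showed that deterministic clock auctions must lose $\Omega(\log n)$ in general. Our clock auction follows the scheme of \cite{CGS22}, in which the prices of tentative winners are held fixed while all others rise. What we add is an analysis, sensitive to the number of optimal bidders still present, in which the logarithm disappears.

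Several ingredients of the two-price auction are also known. Mu'alem and Nisan \cite{MN08} treat small and large bundles separately for single-minded bidders. Dobzinski, Nisan and Schapira \cite{DNS12} sell at a uniform item price in their randomized truthful $O(\sqrt m)$-approximation, where the scale is learned from a random sample of bidders who are then discarded. Bousquet, Cai, Hunkenschr\"oder and Vetta \cite{BCHV16} use a greedy packing of the bids to prove a guarantee of the form ``high revenue or high welfare'' for the combinatorial clock auction under truthful bidding. Our welfare bounds have that form too. The new ingredients here are the choice of scale, the test for opening the sale, and the rule for reserving the bundles of high bidders.

\section{The Two-Price Auction}\label{sec:auction}

There are bidders $1,\dots,n$ and a set $M$ of $m$ items. The type of bidder $i$ is a pair $(S_i,v_i)$ with $\emptyset\ne S_i\subseteq M$ and $v_i\ge0$. She has value $v_i$ for every superset of $S_i$ and value $0$ for every other set. Her utility is her value minus her payment. A bid is a pair of the same form. In our auctions each winner receives the bundle in her bid, and losers receive and pay nothing.

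Two bidders \emph{meet} if their bundles intersect. A \emph{packing} is a set of bidders no two of whom meet. We write $v(O)=\sum_{i\in O}v_i$, and $\Opt$ is the maximum of $v(O)$ over all packings. The welfare $\SW$ is the total value of the winners, and the revenue $\Rev$ is their total payment.

An auction is \emph{weakly group-strategyproof} if the following holds for every nonempty set $C$ of bidders, all types of its members, and all bids of the others. For every joint misreport by $C$, some member of $C$ has utility no greater than when all of $C$ bid truthfully. The case $|C|=1$ is ordinary truthfulness. As usual, this notion does not cover transfers of money or items within the coalition.

Let $k=\lceil\sqrt m\rceil$. Given the bids, call bidder $i$ \emph{small} if $|S_i|\le k$ and \emph{large} otherwise. Bidder $i$ \emph{ranks above} bidder $j$ if $v_i>v_j$, or if $v_i=v_j$ and $i<j$. For convenience we add a fictitious bidder $n+1$ of value $0$, who counts as large. She ranks last.

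A bidder is \emph{contested} if she is large, or if she meets a small bidder who ranks above her. The highest-ranked contested bidder $b$ is the \emph{price-setter}, and we put $\theta=v_b$. The bidders who rank above $b$ are the \emph{leaders}, and $H$ denotes the set of leaders. For $t\ge0$ let
\begin{align*}
E(t)&=\{\,i : i\text{ is small and } v_i\ge t|S_i|/k\,\},\\
\nu(t)&=\max\Big\{\sum_{i\in E(t)}y_i \ :\ y\ge0,\ \sum_{i\in E(t):\,e\in S_i}y_i\le1\ \text{ for all }e\in M\Big\}.
\end{align*}
Thus $\nu(t)$ is non-increasing in $t$, and every packing in $E(t)$ has at most $\nu(t)$ members. Let $\tau$ be the largest $t\ge 0$ with $\nu(t)\ge k$, or $0$ if there is none. The auction is given in Procedure~\ref{alg:two}.

\begin{algorithm}[ht]
\caption{The Two-Price Auction}\label{alg:two}
\begin{algorithmic}
\STATE Find $b$, $\theta$ and $H$. Let $D\leftarrow\emptyset$.
\IF{$\nu(\theta)\ge k$}
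  \STATE (\emph{The sale opens.}) Let $X\leftarrow S_b$ if $b$ is small, and $X\leftarrow\emptyset$ otherwise.
  \FOR{each $i\in E(\theta)$, in increasing order of index}
    \IF{$S_i\cap X=\emptyset$}
      \STATE \emph{Mark} $i$. Let $L_i$ be the set of leaders other than $i$ who meet $i$.
      \STATE $X\leftarrow X\cup S_i\cup\bigcup_{h\in L_i}S_h$.
      \STATE If $L_i=\emptyset$, add $i$ to $D$.
    \ENDIF
  \ENDFOR
\ENDIF
\IF{$H\cup D\neq\emptyset$}
  \STATE (\emph{Regular ending.}) The winners are $H\cup D$.
  \STATE Each $i\in D$ pays $\theta|S_i|/k$, and each $i\in H\setminus D$ pays $\theta$.
\ELSE
  \STATE (\emph{Solo ending.}) Bidder $b$ alone wins, and pays $\max\{\tau,\ \max_{j\ne b}v_j\}$.
\ENDIF
\end{algorithmic}
\end{algorithm}

We call the items of $X$ \emph{closed}. The set $E(t)$ changes only at the points $kv_i/|S_i|$, so $\tau$ is well defined and can be found by solving at most $n$ linear programs. Hence the auction runs in polynomial time. We record four facts about it.

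\begin{fact}\label{fact:leaders}
The leaders are small and form a packing. If $b$ is small, she meets a leader.
\end{fact}
\begin{proof}
No leader is contested, so all leaders are small. If two of them met, the lower-ranked one would be contested. A small price-setter meets a bidder who ranks above her, and that bidder is a leader.
\end{proof}

\begin{fact}\label{fact:sale}
If the sale opens, the marked bidders form a packing, and $b$ is not marked. The final set $X$ intersects the bundle of every bidder in $E(\theta)$, and $|X|\ge k$.
\end{fact}
\begin{proof}
A bundle avoids $X$ when it is marked and is then added to $X$, so the marked bundles are disjoint. A large price-setter is not in $E(\theta)$, and the bundle of a small one is closed from the start. After the turn of a bidder in $E(\theta)$, her bundle intersects $X$. Summing the constraints of the linear program over $e\in X$ therefore gives $|X|\ge\nu(\theta)\ge k$.
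\end{proof}

\begin{fact}\label{fact:solo}
The solo ending occurs if and only if the top-ranked bidder is large and $\nu(\theta)<k$.
\end{fact}
\begin{proof}
We have $H=\emptyset$ exactly when the top-ranked bidder is contested, that is, large. Suppose this is so. If the sale opens, then $E(\theta)\ne\emptyset$ and its first bidder joins $D$. Otherwise $D=\emptyset$.
\end{proof}

\begin{fact}\label{fact:feasible}
The winners form a packing, and each pays between $0$ and her bid. In a regular ending, all winners are small and pay at most $\theta$, and $b$ loses.
\end{fact}
\begin{proof}
Both $H$ and $D$ are packings of small bidders, and neither contains $b$. A bidder in $D$ meets no other leader. Leaders bid at least $\theta$, and each $i\in D$ bids at least $\theta|S_i|/k$, which is at most $\theta$. In a solo ending, $b$ is top-ranked and so is not fictitious. Also $\nu(v_b)<k$, which gives $\tau\le v_b$.
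\end{proof}

\section{Social Welfare Guarantees}\label{sec:welfare}

Throughout this section the bidders are truthful. Both proofs establish that
\begin{equation}\label{eq:goal}
v(O)\le \alpha\cdot\Rev\qquad\text{for every packing $O$ of losers,}
\end{equation}
with $\alpha=O(\sqrt m)$. Splitting an optimal packing into winners and losers then gives $\Opt\le\SW+\alpha\Rev$. So either $\Rev\ge\Opt/(2\alpha)$ or $\SW\ge\Opt/2$. Since $\Rev\le\SW$, the welfare ratio is at most $\alpha+1$. We start with public bundles, where a clock auction suffices.

\subsection{The Welfare Ratio for Public Bundles}

In this subsection the values are non-negative integers. Given a set $P$ of bidders, $\textsc{Greedy}(P)$ scans $P$ by non-decreasing bundle size, with ties broken by index, and selects each bidder who meets no bidder selected earlier. It does not look at values. The auction is Procedure~\ref{alg:clock}.

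\begin{algorithm}[ht]
\caption{A Clock Auction for Public Bundles}\label{alg:clock}
\begin{algorithmic}
\STATE Let $A\leftarrow\{1,\dots,n\}$, $W\leftarrow\emptyset$, $R\leftarrow0$, $q\leftarrow1$, and $p_i\leftarrow0$ for all $i$.
\LOOP
  \STATE For each $i\in A\setminus W$ with $p_i<q$, raise $p_i$ to $q$, and remove $i$ from $A$ if she declines.
  \STATE If $A=W$, stop. Each $i\in W$ wins and pays $p_i$.
  \STATE $G\leftarrow\textsc{Greedy}(A\setminus W)$.
  \IF{$q|G|\ge2R$}
    \STATE Begin a new \emph{phase}: $W\leftarrow G$, $R\leftarrow q|G|$, $q\leftarrow1$.
  \ELSE
    \STATE $q\leftarrow2q$.
  \ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

A truthful bidder declines exactly when her price exceeds her value. Prices never fall and depend only on earlier exits. So this is a deferred-acceptance clock auction, and it is therefore weakly group-strategyproof \cite{MS20} and obviously strategyproof \cite{Li17}.

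\begin{theorem}\label{thm:clock}
Procedure~\ref{alg:clock} runs in polynomial time and satisfies $\Opt\le\SW+16\sqrt m\cdot\Rev$. Its welfare ratio is thus at most $16\sqrt m+1$.
\end{theorem}

The idea is as follows. While $j$ disjoint bidders remain outside $W$, the price can be no more than about $R/j$ times the factor lost by \textsc{Greedy}. Bounding that factor by $\sqrt m$ for every $j$ gives a harmonic sum, and hence a logarithm. But the factor is at most $\min\{j,m/j\}$, so it is close to $\sqrt m$ only when $j$ is. This is the usual analysis of greedy set packing \cite{HKT00}, which we repeat for completeness.

\begin{lemma}\label{lem:greedy}
If $P$ contains a packing of $j\ge1$ bidders, then $|\textsc{Greedy}(P)|\ge\max\{1,j^2/m\}$.
\end{lemma}
\begin{proof}
Let $O$ be the packing and $G=\textsc{Greedy}(P)$, which is nonempty. Assign each $o\in O$ to the first selected bidder $g(o)$ whose bundle intersects $S_o$. Then $|S_{g(o)}|\le|S_o|$, and at most $|S_g|$ members of $O$ are assigned to any $g\in G$. By the Cauchy--Schwarz inequality,
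\[
|G|\ \ge\ \sum_{o\in O}\frac1{|S_{g(o)}|}\ \ge\ \sum_{o\in O}\frac1{|S_o|}\ \ge\ \frac{j^2}{\sum_{o\in O}|S_o|}\ \ge\ \frac{j^2}m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
Let $V\ge2$ be an upper bound on the values. The auction stops once $q>V$, so each phase has $O(\log V)$ rounds. After the first phase, $R$ lies between $1$ and $nV$, and it at least doubles from each phase to the next. So there are $O(\log(nV))$ phases.

Let $O$ be a packing of losers, and fix a phase. The set $W$ and the number $R$ are constant during it. List the members of $O$ who leave in this phase as $o_1,o_2,\dots$, from the last to leave to the first. Suppose $o_j$ declines the price $q$. If $q=1$, her value is $0$. Otherwise the preceding round belongs to the same phase, used the price $q/2$, and failed the test. At the end of that round $o_1,\dots,o_j$ were all in $A\setminus W$. Lemma~\ref{lem:greedy} gives $(q/2)\max\{1,j^2/m\}<2R$. In both cases,
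\[
v_{o_j}\le4R\cdot\min\{1,m/j^2\}.
\]
The members of $O$ who leave in this phase therefore have total value at most
\[
4R\int_0^\infty\min\{1,m/z^2\}\,dz=8\sqrt m\,R .
\]
Let $R^*$ be the value of $R$ in the last phase. Summing over the phases gives $v(O)\le16\sqrt m\,R^*$. When the final set $W$ was adopted, each of its members had accepted a price of at least the current $q$. Hence $\Rev\ge R^*$, which proves \eqref{eq:goal} with $\alpha=16\sqrt m$.
\end{proof}

\subsection{The Welfare Ratio for Private Bundles}

We return to the two-price auction, with arbitrary non-negative values.

\begin{theorem}\label{thm:welfare}
The two-price auction satisfies $\Opt\le\SW+4\lceil\sqrt m\rceil\cdot\Rev$. Its welfare ratio is thus at most $4\lceil\sqrt m\rceil+1$.
\end{theorem}

Losers who cannot afford the item price contribute little. Each of the others is worth at most $\theta$ and, if the sale opens, wants a closed item. So we need to charge the closed items to the revenue. The danger is that marked bidders may close items and then fail to win because they meet a leader. However, each leader causes this at most once, and she then pays the full price. The next two lemmas make these steps precise.

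\begin{lemma}\label{lem:losers}
If $O$ is a packing in which every value is at most $t$, then $v(O)\le tk+t\,|O\cap E(t)|$.
\end{lemma}
\begin{proof}
Every $i\in O\setminus E(t)$ satisfies $v_i\le t|S_i|/k$. For a small bidder this follows from the definition of $E(t)$, and for a large one from $v_i\le t$ and $|S_i|>k$. These bidders contribute at most $tm/k\le tk$. Each remaining bidder contributes at most $t$.
\end{proof}

\begin{lemma}[Paying for Closed Items]\label{lem:closed}
If the sale opens, then $\Rev\ge\theta$, and the final set $X$ satisfies $\theta|X|\le3k\cdot\Rev$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:solo} the ending is regular. Let $F=H\setminus D$ and $s=\sum_{i\in D}|S_i|$, so that
\[
\Rev=\theta\,(|F|+s/k).
\]
Let $i$ be marked and $h\in L_i$. Since $h$ meets $i$, she is not marked, so $h\in F$. Her bundle is closed at the turn of $i$, so no bidder marked later meets her. Hence the sets $L_i$ are pairwise disjoint subsets of $F$.

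Besides the bundles of $D$, the set $X$ is made up of the following bundles, each of size at most $k$.
\begin{itemize}
\item Those of marked bidders $i$ with $L_i\ne\emptyset$. There are at most $|F|$ of them.
\item Those of leaders in some $L_i$. There are at most $|F|$ of them.
\item The bundle $S_b$, if $b$ is small. In that case $b$ meets a leader by Fact~\ref{fact:leaders}. This leader cannot be marked, so $|F|\ge1$.
\end{itemize}
Thus $|X|\le s+3k|F|$, which gives $\theta|X|\le3k\cdot\Rev$. If $F\neq\emptyset$, then $\Rev\ge\theta$. If $F=\emptyset$, then $s\ge|X|\ge k$ by Fact~\ref{fact:sale}, and again $\Rev\ge\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
Let $O$ be a packing of losers. We prove \eqref{eq:goal} with $\alpha=4k$. Every leader wins, so all values in $O$ are at most $\theta$.

\medskip\noindent\textbf{Case (1):} The sale opens. The bundles of $O\cap E(\theta)$ are disjoint and each intersects $X$, so there are at most $|X|$ of them. By Lemmas~\ref{lem:losers} and~\ref{lem:closed},
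\[
v(O)\le\theta k+\theta|X|\le4k\cdot\Rev.
\]

\noindent\textbf{Case (2):} The sale does not open and the ending is regular. Then some leader pays $\theta$, and $|O\cap E(\theta)|\le\nu(\theta)<k$. Lemma~\ref{lem:losers} gives $v(O)\le2k\theta\le2k\cdot\Rev$.

\medskip\noindent\textbf{Case (3):} The ending is solo. Take any $t>\Rev$. Then $t$ exceeds the value of every loser. It also exceeds $\tau$, so $\nu(t)<k$. Lemma~\ref{lem:losers} gives $v(O)\le2kt$. Letting $t$ decrease to $\Rev$ completes the proof.
\end{proof}

\section{Incentive Guarantees for Coalitions}\label{sec:wgsp}

\begin{theorem}\label{thm:wgsp}
The two-price auction is weakly group-strategyproof when both bundles and values are private.
\end{theorem}

We first outline the argument. In a profitable deviation, every member wins a superset of her true bundle. Apart from the solo ending, such a deviation cannot lower $\theta$. A member who pays the full price has therefore gained nothing, so all members must buy in the sale. Then none of them meets the price-setter, if she is small, and it follows that $\theta$ has not risen either. Larger bundles can only decrease $\nu$, so the sale would also have opened under truthful bids. Finally, the member with the lowest index finds the same items closed in both runs, and could have bought her true bundle.

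\begin{proof}
Fix a coalition $C$. Call its bidders \emph{members} and all others, including the fictitious bidder, \emph{outsiders}. In the \emph{truthful run} the members bid their types $(S_i,v_i)$. In the \emph{deviating run} they bid $(S_i',v_i')$. The outsiders bid the same in both runs, so they have the same ranking among themselves. Primed symbols refer to the deviating run.

Suppose that every member is strictly better off in the deviating run. By Fact~\ref{fact:feasible}, truthful utilities and all payments are non-negative. So each member $i$ wins in the deviating run, at a price $p_i'$, and
\begin{equation}\label{eq:dev}
S_i\subseteq S_i',\qquad p_i'<v_i .
\end{equation}
In particular, the sets $S_i'$ for $i\in C$ are pairwise disjoint. For a contradiction, it suffices to find a member $i$ who wins in the truthful run and pays at most $p_i'$.

\medskip\noindent\textbf{Case (1):} The deviating run has a solo ending. Then $C=\{i\}$ and
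\[
v_i>p_i'=\max\{\tau',\ \max_{j\ne i}v_j\}.
\]
So $i$ is top-ranked in the truthful run. If $S_i$ is small, she is a leader and pays at most $\theta\le\max_{j\ne i}v_j\le p_i'$. If $S_i$ is large, the two runs have the same small bids, so $\tau=\tau'$. Then $\theta=v_i>\tau$, and hence $\nu(\theta)<k$. By Fact~\ref{fact:solo} she wins alone, and she pays $p_i'$.

\medskip\noindent\textbf{Case (2):} The deviating run has a regular ending. By Fact~\ref{fact:feasible} and \eqref{eq:dev}, the members are small in both runs, and $b'$ is an outsider.

\begin{claim}\label{cl:lower}
In the truthful run, no contested bidder ranks above $b'$. Hence $\theta\le\theta'$.
\end{claim}
\begin{proof}
Let $U$ be the set of bidders who rank above $b'$ in the truthful run. Each is a member, or else an outsider who is a leader in the deviating run. So all of $U$ are small winners of the deviating run, and their bundles there are pairwise disjoint. Their bundles in the truthful run are subsets of those. Thus in the truthful run $U$ is a packing of small bidders. Anyone who ranks above a bidder of $U$ is also in $U$, so no bidder of $U$ is contested.
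\end{proof}

\noindent\textbf{Case (i):} Some member $i$ is not in $D'$. Then $p_i'=\theta'$, and $v_i>\theta'\ge\theta$ by \eqref{eq:dev} and Claim~\ref{cl:lower}. So $i$ is a leader in the truthful run, and pays at most $\theta\le p_i'$.

\medskip\noindent\textbf{Case (ii):} $C\subseteq D'$. The sale then opens in the deviating run, and every member is marked in it.

\begin{claim}\label{cl:same}
We have $b=b'$ and $E(\theta)=E'(\theta)$. The same outsiders are leaders in both runs, and the sale opens in the truthful run.
\end{claim}
\begin{proof}
We first show that $b'$ is contested in the truthful run. This is clear if she is large. If she is small, she meets a leader $h$ of the deviating run, by Fact~\ref{fact:leaders}. Since $S_{b'}$ is closed from the start of that run, $h$ is not marked, and so $h$ is an outsider. Thus $h$ is small, meets $b'$ and ranks above $b'$ in the truthful run too. Together with Claim~\ref{cl:lower}, this gives $b=b'$. Hence $\theta=\theta'$, and the same outsiders are leaders.

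Every member $i$ lies in $D'\subseteq E'(\theta)$. By \eqref{eq:dev} we have $v_i>\theta|S_i'|/k\ge\theta|S_i|/k$, so she also lies in $E(\theta)$. The outsiders' bids are unchanged, so $E(\theta)=E'(\theta)$. Shrinking bundles preserves feasibility in the linear program. Therefore $\nu(\theta)\ge\nu'(\theta)\ge k$.
\end{proof}

Let $i$ be the member with the lowest index.

\begin{claim}\label{cl:scan}
When the turn of $i$ begins, the same items are closed in both runs.
\end{claim}
\begin{proof}
The two sets agree initially because $b=b'$. Suppose they agree before the turn of some $j\in E(\theta)$ with $j<i$. This bidder is an outsider, so she is marked in both runs or in neither. Suppose she is marked. In the deviating run all members are marked as well, so $S_j$ is disjoint from their reported bundles by Fact~\ref{fact:sale}. It is then disjoint from their true bundles too. So $L_j$ and $L_j'$ contain only outsiders, and $L_j=L_j'$ by Claim~\ref{cl:same}. Hence the same items are added in both runs.
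\end{proof}

Since $S_i'$ avoids the closed items at the turn of $i$, so does $S_i$. Thus $i$ is marked in the truthful run. She meets no other member, because the reported bundles of the members are disjoint. She meets no outsider who is a leader, because by Claim~\ref{cl:same} that outsider would belong to $L_i'=\emptyset$. So $L_i=\emptyset$ and $i\in D$. She pays $\theta|S_i|/k\le\theta|S_i'|/k=p_i'$, which is the required contradiction.
\end{proof}

\section{Lower Bounds on the Welfare Ratio}\label{sec:lower}

The exponent in Theorems~\ref{thm:clock} and~\ref{thm:welfare} cannot be improved in polynomial time, even without incentive constraints. This is well known.

\begin{theorem}[\cite{Has99,LOS02,Zuc07}]
Unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial-time algorithm for single-minded bidders has welfare ratio $O(m^{1/2-\epsilon})$ for any fixed $\epsilon>0$.
\end{theorem}

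This bound is computational. We do not determine the best ratio of weakly group-strategyproof auctions with unlimited computation. For the two-price auction itself, our analysis is tight up to a constant.

\begin{lemma}
For $m=k^2\ge4$, the welfare ratio of the two-price auction is at least $\sqrt m$.
\end{lemma}
\begin{proof}
One bidder wants $M$ and has value $1$. Each item is also wanted alone by a bidder of value $(1-\delta)/k$, where $0<\delta<1$. Then $\theta=1$ and $E(\theta)=\emptyset$, so the first bidder wins alone. The welfare is $1$, while $\Opt\ge(1-\delta)k$. Now let $\delta$ tend to $0$.
\end{proof}

\section{The Role of the Closing Rule and the Opening Test}\label{sec:examples}

We finish by changing Procedure~\ref{alg:two} in one place at a time. Each change destroys one of the two guarantees.

\subsection{Closing Bundles at Other Times}

The bundle of a leader is closed at the moment when a marked bundle first intersects it. Neither of the two obvious alternatives works.

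\begin{lemma}
If the leaders' bundles are all closed before the sale and winners pay their critical values, the auction is not weakly group-strategyproof.
\end{lemma}
\begin{proof}
Let $m=16$, so $k=4$. Bidder $1$ wants $\{1,2\}$ and has value $3$. Bidders $2,\dots,7$ want the single items $1,\dots,6$, respectively, and have value $2$. A large bidder has value $4$. She is the price-setter, the sale opens at a price of $1$ per item, and bidder $1$ wins ahead of bidders $2$ and $3$.

Now let bidders $2$ and $3$ both bid $5$. They become leaders and win. Either one alone excludes bidder $1$, so each has critical value $1$. Both gain.
\end{proof}

\begin{lemma}
If marking a bidder closes only her own bundle, the welfare ratio is at least $m/2$ for $m=k^2\ge4$.
\end{lemma}
\begin{proof}
Arrange the items in a $k\times k$ grid. In order of index, there is a bidder for $M$, a bidder for each row, and a bidder for each single item, all of value $1$. A last bidder wants the first column and has value $2$. She is the only leader, and the bidder for $M$ is the price-setter. The sale opens and every row is marked, which closes all items. Each row meets the leader, so $D=\emptyset$. The welfare is $2$, while $\Opt\ge m$.
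\end{proof}

On this instance Procedure~\ref{alg:two} closes the first row and the first column, and then serves $(k-1)^2$ single-item bidders. The bundle of the price-setter needs different treatment from those of the leaders.

\begin{lemma}
If the sale always starts with $X=\emptyset$, the auction is not truthful.
\end{lemma}
\begin{proof}
Let $m=16$. Bidders $1$ and $2$ want the same item and have values $6$ and $10$. Four more bidders want four other items, one each, and have value $20$. When truthful, bidder $1$ meets the leader $2$ and loses. If she bids $11$, then bidder $2$ becomes the price-setter. The sale opens, and bidder $1$ joins $D$ and pays $10/4<6$.
\end{proof}

\subsection{Opening the Sale by Counting Items Sold}

The linear program ensures that an open sale raises at least $\theta$. It would be simpler to run the sale and count what it sells, but this count can increase when a bundle is enlarged.

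\begin{lemma}
Suppose the sale is always run, and its result is kept exactly when the bundles of $D$ contain at least $k$ items. Then the auction is not truthful.
\end{lemma}
\begin{proof}
Let $m=16$. A large bidder has value $4$. Three bidders want three different items, one each, and have value $3$. The sale would sell only three items, so it is cancelled and they lose. If one of them adds a fourth item to her bundle, the sale stands, and she wins at a price of $2<3$.
\end{proof}

\end{document}
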